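\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\et}{e_{\rm t}}
\newcommand{\wn}{\omega_{\rm n}}
\newcommand{\wt}{\omega_{\rm t}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}
\title[Resistive force theory in an Oldroyd-B fluid]{Resistive force theory in an Oldroyd-B fluid:\\ the amplitude replaces the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
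We derive the drag on a thin filament with free ends from the nonlinear Stokes--Oldroyd-B equations in three dimensions. Let $\epsilon$ be the radius of the filament and $a$ the distance it travels in one relaxation time. As $a+\epsilon\to0$, at any relative rate, the normal force obeys linear viscoelastic resistive force theory, but with drag coefficient $4\pi/|\log(a+\epsilon)|$ in place of the classical $4\pi/|\log\epsilon|$. The classical theory is therefore correct to leading order exactly when the two logarithms are asymptotically equal. At fixed amplitude it fails by an unbounded factor: the work needed to move the filament sideways stays bounded away from zero as $\epsilon\to0$. The reason is that material loops encircling the filament cannot be cut. We also prove that a beam driven by a preferred curvature and coupled to the bulk fluid converges to the linear viscoelastic filament equation with the corrected coefficient. The results hold for classical solutions as long as they exist, and uniformly for solutions with an arbitrarily small hyperviscosity, which exist for all time.
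\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Flagella and cilia often beat in polymeric fluids. Reduced models of this motion start from resistive force theory \cite{GH}, in which a filament of radius $\epsilon$ feels a local drag proportional to $1/|\log\epsilon|$, and add a memory term. The resulting viscoelastic resistive force theory is due to Fulford, Katz and Powell \cite{FKP} and to Fu, Wolgemuth and Powers \cite{FWP}; see also \cite{TG}. Ohm \cite{Ohm} turned it into a closed evolution equation for an inextensible curve and used it to study swimming.

This drag law comes from linearizing the fluid equations at fixed $\epsilon$. That step presupposes a displacement smaller than the radius, whereas a flagellum moves by many radii. The force at large deflections is singled out as a difficult problem in \cite[Section IV]{FWP}, and \cite[Section 2.1]{Ohm} raises the question of how nonlinear viscoelasticity should enter a model posed on the curve alone.

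For Newtonian fluids, the passage from three dimensions to one is supported by the error analysis of Mori, Ohm and Spirn \cite{MOS} and by the convergence theorem of H\"ofer, Prange and Sueur for rigid filaments \cite{HPS}. Elastic filaments are treated at several levels of approximation in \cite{AO,OhmFBP,OhmNL}. For nonlinear viscoelastic fluids, there are experiments showing anomalous drag on thin wires \cite{JA}, formal asymptotics for strands of stretched polymer \cite{HRC}, and computations of stress concentration on slender bodies \cite{LTG}. Homogenization of regularized Oldroyd models is studied in \cite{OS}, in a regime where the polymer stress drops out of the limit. We know of no rigorous slender limit in such a fluid.

Here we compute this limit for the Oldroyd-B fluid, whose linearization underlies \cite{FWP,TG,Ohm}. The answer involves a second length, the distance $a$ traveled in one relaxation time. When $a$ is small, the only leading order effect of the nonlinearity on the normal force is to replace $\epsilon$ by $a+\epsilon$. No bound on the local Weissenberg number $a/\epsilon$ is needed, and the total deflection may be large. When $a$ is fixed, the drag does not vanish with $\epsilon$ at all.

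The mechanism is topological. The polymer energy controls the Dirichlet integral of the displacement of the fluid, so most small material loops around the filament stay short. These loops also stay linked with the filament, which must therefore carry a sheath of fluid with it when it moves sideways. Outside a sheath of radius roughly $a+\epsilon$ the fluid responds linearly. We never need to resolve the flow inside the sheath.

Some ingredients are classical. Controlling a deformation through its oscillation on circles or spheres and a degree argument is standard in nonlinear elasticity \cite{VG,Sv}. Linking as an obstruction to the relaxation of energy is familiar from magnetohydrodynamics \cite{Mof}. Logarithmic test fields are used in the theory of perforated domains \cite{All}. A difficulty specific to our problem is that a loop might slip off a free end. We exclude this with a space-time estimate that combines the elastic energy and the viscous dissipation.

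\subsection{The model}
The fluid fills a smooth bounded container $\Omega\subset\R^3$, outside a filament which occupies an open set $\Sigma(t)$ and has centerline $X(s,t)$, $s\in I=[0,1]$. We choose units in which the solvent viscosity and the relaxation time equal one, and the filament has length of order one. The polymer viscosity $\mu>0$ is fixed. The velocity $u$, pressure $p$ and polymer stress $\sigma$ satisfy
\begin{align}
-\Delta u+\nabla p&=\dv\sigma,\qquad \dv u=0, \label{eq:stokes}\\
\p_t\sigma+u\cdot\nabla\sigma-\nabla u\,\sigma-\sigma\nabla u^{\rm T}+\sigma&=\mu(\nabla u+\nabla u^{\rm T}),\qquad \sigma|_{t=0}=0, \label{eq:OB}
\end{align}
with no slip on the wall and on the filament.

Let $M\ge2$. We call a curve $Y:I\to\Omega$ \emph{$M$-admissible} if
\[
\norm{Y}_{C^{1,1/2}}\le M,\qquad |Y(s)-Y(s')|\ge|s-s'|/M,\qquad \dist(Y(I),\p\Omega)\ge1/M,
\]
and \emph{$M$-smooth} if also $\norm{Y}_{C^8}\le M$. We write $\et$ for the unit tangent and $N_r(Y)$ for the open $r$-neighborhood of $Y(I)$. We consider two ways of driving the filament.

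\emph{Prescribed strokes.} Let $b\in C([0,T];C^8)$ be divergence free and supported in a compact subset of $\Omega$, with $\norm{b(t)}_{C^8}\le M$. Let $\Sigma(t)$ and $X(\cdot,t)$ be transported by the velocity $ab$, where $a>0$. We assume that for $0\le t\le T$,
\begin{equation}\label{eq:geom}
X(\cdot,t)\text{ is $M$-smooth},\qquad N_{\epsilon/M}(X(\cdot,t))\subset\Sigma(t)\subset N_{M\epsilon}(X(\cdot,t)).
\end{equation}
The cross sections need not be circular. This setting includes periodic strokes of amplitude $a$ about any smooth arc. Taking $T=1/a$, it also includes deformations of order one that last many relaxation times.

\emph{An elastic filament.} Suppose that $\Omega$ contains the segment $\{0\}\times I\subset\R^2\times\R$. We take a beam with free ends and transverse deflection $h(z,t)\in\R^2$:
\begin{equation}\label{eq:beam}
\Sigma(t)=\{(x',z):0<z<1,\ |x'-h(z,t)|<\epsilon\},\qquad u=(h_t,0)\text{ in }\Sigma(t),\qquad h|_{t=0}=0.
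\end{equation}
It is driven by a preferred curvature $a\kappa_0$, with $\kappa_0\in C^1([0,T];L^2(I;\R^2))$, and has bending energy $\mathcal B=\frac B2\int_I|h_{zz}-a\kappa_0|^2\,dz$.

Classical solutions of \eqref{eq:stokes}--\eqref{eq:OB} are not known to persist at large Weissenberg number. We therefore allow an additional term $\nu\Delta^4u$ on the left of \eqref{eq:stokes}, where
\begin{equation}\label{eq:nu}
0\le\nu\le\epsilon^6 .
\end{equation}
It acts only below the scale of the radius and leaves \eqref{eq:OB} unchanged. The case $\nu=0$ is included, and no constant in our theorems depends on $\nu$.

\subsection{Analytical setup}
We write $\norm{\cdot}$ for the $L^2(\R^3)$ norm and extend functions in $H^1_0(\Omega)$ by zero. A \emph{flow} is a divergence free field $u\in L^2(0,T;H^1_0(\Omega)\cap W^{1,\infty})$, which also belongs to $L^2(0,T;H^4)$ if $\nu>0$. It describes the fluid and the filament together. We set $u=0$ for $t<0$.

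Let $\phi_{t',t}$ map the position of a particle at time $t'$ to its position at time $t$. It is bi-Lipschitz and preserves volume. Let $d_{t',t}=\phi_{t',t}-{\rm id}\in H^1_0(\Omega)$ be the displacement. A curve is \emph{material} if $X(\cdot,t)=\phi_{t',t}\circ X(\cdot,t')$ for all $t'\le t\le T$. The solution of \eqref{eq:OB} in all of $\Omega$ is given by Lodge's formula \cite{Lodge},
\begin{equation}\label{eq:lodge}
\sigma(\cdot,t)=\mu\int_{-\infty}^te^{t'-t}\,(H+H^{\rm T}+HH^{\rm T})\circ\phi_{t',t}^{-1}\,dt',\qquad H=\nabla d_{t',t}.
\end{equation}
Since $\int\tr H=0$, the polymer energy and the viscous dissipation are
\begin{equation}\label{eq:E}
\E(t)=\frac12\int_\Omega\tr\sigma=\frac\mu2\int_{-\infty}^te^{t'-t}\norm{\nabla d_{t',t}}^2\,dt',\qquad \D(t)=\norm{\nabla u}^2+\nu\norm{\nabla^4u}^2 .
\end{equation}
A \emph{test field} is a divergence free $w\in C^4_c(\Omega)$. The force exerted by the filament is the functional
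\begin{equation}\label{eq:force}
\langle f(t),w\rangle=\int_\Omega(\nabla u+\sigma):\nabla w+\nu\,\nabla^4u:\nabla^4w\,dx .
\end{equation}
Integrating the trace of \eqref{eq:OB} shows that every flow satisfies
\begin{equation}\label{eq:energy}
\dot\E+\E+\D=\langle f,u\rangle .
\end{equation}

A flow is a \emph{solution for a prescribed stroke} if, for almost every $t$,
\begin{equation}\label{eq:sol}
u=ab\text{ in }\Sigma(t),\qquad \langle f,w\rangle=0\text{ for all test fields vanishing near }\overline{\Sigma(t)},\qquad \langle f,u\rangle\le\langle f,ab\rangle .
\end{equation}
It is a \emph{solution for the elastic filament} if \eqref{eq:beam} holds with $h\in L^\infty(0,T;H^2)$ and
\begin{gather}
\langle f,w\rangle+B\int_I(h_{zz}-a\kappa_0)\cdot\eta_{zz}\,dz=0, \label{eq:beamsol}\\
\E(t)+\mathcal B(t)+\int_0^t(\E+\D)\le\mathcal B(0)-aB\int_0^t\!\!\int_I(h_{zz}-a\kappa_0)\cdot\dot\kappa_0 . \label{eq:beamen}
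\end{gather}
Here \eqref{eq:beamsol} is required for almost every $t$ and all test fields equal to $(\eta(z),0)$ near $\overline{\Sigma(t)}$, and \eqref{eq:beamen} for every $t$.

Classical solutions with $\nu=0$ satisfy these conditions with equality. For them, $\langle f,w\rangle$ is the virtual work of the surface traction plus the interior term $\int_\Sigma(\nabla u+\nabla u^{\rm T}+\sigma):\nabla w$. For prescribed strokes the interior term is $O(a\epsilon^2)$ and is negligible in all statements below. For the beam, keeping it means that the interior has the viscoelastic response of the fluid in addition to its bending stiffness.

\subsection{Statement of results}
For small $a+\epsilon$ we use the notation
\begin{equation}\label{eq:params}
L=|\log(a+\epsilon)|,\qquad \rho=(a+\epsilon)L,\qquad \wn=\Big(\frac{\log L}{L}\Big)^{1/2},\qquad \wt=\Big(\frac{|\log\epsilon|}{L}-1\Big)^{1/2}.
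\end{equation}
Our main result compares $f$ with the line force density
\begin{equation}\label{eq:RFT}
f^{\rm RFT}(s,t)=\frac{4\pi}{L}\Big({\bf I}-\frac12\et\otimes\et\Big)\Big(X_t(s,t)+\mu\int_0^te^{t'-t}X_t(s,t')\,dt'\Big).
\end{equation}
With $|\log\epsilon|$ in place of $L$, this is the classical viscoelastic resistive force theory.

\begin{theorem}[Force law]\label{thm:force}
There are $c,\epsilon_0>0$, depending only on $\Omega$, $\mu$ and $M$, with the following property. Let $a+\epsilon\le\epsilon_0$ and let $u$ be a solution for a prescribed stroke satisfying \eqref{eq:geom}. Let $0\le t_1\le t_2\le\min\{t_1+1,T\}$, and let $\varphi$ be a test field with $\norm{\varphi}_{C^8}\le1$. Then
\begin{equation}\label{eq:main}
\bigg|\int_{t_1}^{t_2}\Big(\langle f,\varphi\rangle-\int_If^{\rm RFT}\cdot\varphi(X)\,|X_s|\,ds\Big)dt\bigg|
\le c\,\frac aL\Big(\wn+\wt\max_{X(I,t_1)}|\varphi\cdot\et|\Big).
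\end{equation}
\end{theorem}

The size of $f^{\rm RFT}$ is $a/L$, and $\wn\to0$ however $a$ and $\epsilon$ tend to zero. Thus the normal force is identified in every regime, uniformly in time. The tangential force is identified as well when $L/|\log\epsilon|\to1$.

The coefficient in \eqref{eq:RFT} does not vanish as $\epsilon\to0$ with $a$ fixed. The next theorem shows that a nonzero drag survives at every amplitude.

\begin{theorem}[Finite amplitude]\label{thm:finite}\leavevmode
\begin{enumerate}
\item[(a)] Fix $a$, $b$, $T$ and the centerline $X$ of a prescribed stroke with $X_t\times X_s\not\equiv0$. There is $c>0$, independent of $\epsilon\le1$, such that the work done in any solution satisfies
\[
c^{-1}\le\int_0^T\langle f,ab\rangle\,dt\le c .
\]
\item[(b)] Let $u$ be any flow and $X$ a material curve which is $M$-admissible at $t=0$. Let $\Gamma=X(\{0,1\}\times[0,T])$ be the set traced by its ends. Then, with $c=c(\Omega,\mu,M,T)$,
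\[
\int_I\sup_{0\le t\le T}\dist\big(X(s,0),\,X(I,t)\cup\Gamma\big)^2\,ds\le c\Big(\int_0^T(\E+\D)\,dt\Big)^{3/4}.
\]
\end{enumerate}
\end{theorem}

For the elastic filament, the reduced model is
\begin{equation}\label{eq:limit}
\bar h_t+\mu\int_0^te^{t'-t}\bar h_t(t')\,dt'=-\beta(\bar h_{zz}-\kappa_0)_{zz},\qquad \bar h|_{t=0}=0,
\end{equation}
with $\bar h_{zz}-\kappa_0$ and its derivative vanishing at $z=0,1$ in the weak sense.

\begin{theorem}[Elastohydrodynamics]\label{thm:beam}
Fix $\beta>0$, $T$ and $\kappa_0$, and let the bending stiffness be $B=4\pi\beta/L$. For any family of solutions for the elastic filament with $a+\epsilon\to0$,
\[
h/a\to\bar h\quad\text{in }C([0,T];C^1(I)).
\]
\end{theorem}

Finally, solutions exist in every regime covered by these theorems.

\begin{proposition}\label{prop:exist}
If $\nu>0$, both problems have a solution on $[0,T]$, with no smallness condition on $a$, $a/\epsilon$ or $T$.
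\end{proposition}

We discuss consequences in Section \ref{sec:apps}. Section \ref{sec:kin} contains the main estimates, and the theorems are proved in Section \ref{sec:proofs}. Proposition \ref{prop:exist} is proved in Appendix \ref{app}.

\section{Applications}\label{sec:apps}
\emph{1. The range of the classical theory.} By Theorem \ref{thm:force}, the classical law is correct to leading order if $L/|\log\epsilon|\to1$. This goes beyond regular perturbation theory, since it allows $a/\epsilon$ to grow like any power of $|\log\epsilon|$. For strokes with a nonzero normal component the condition is also necessary. If $a=\epsilon^\alpha$ with $0<\alpha<1$, the true normal force is $1/\alpha$ times the classical one.

\emph{2. Towing a rod.} Let a rod of length $\ell$ and radius $r_0$ be towed broadside at speed $U$ through a fluid with total viscosity $\eta_0$ and relaxation time $t_{\rm rel}$. Suppose that $r_0+Ut_{\rm rel}\ll\ell$. After transients, Theorem \ref{thm:force} gives the mean drag per unit length to leading order as
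\[
\frac{4\pi\eta_0U}{\log\big(\ell/(r_0+Ut_{\rm rel})\big)} .
\]
This is superlinear in $U$, although the shear viscosity of the fluid is constant.

\emph{3. The filament model of \cite{Ohm}.} Put $\overline\kappa=\bar h_{zz}-\kappa_0$, and let $\dot\xi=(1+\mu)(\overline\kappa-\xi)$ with $\xi(0)=0$. Inverting the convolution in \eqref{eq:limit} gives $\bar h_t=-\frac{\beta}{1+\mu}((1+\mu)\overline\kappa-\mu\xi)_{zz}$. In the time variable $\beta t/(1+\mu)$ we obtain
\[
\dot{\overline\kappa}=-(1+\mu)\overline\kappa_{zzzz}+\mu\xi_{zzzz}-\dot\kappa_0,\qquad \delta\dot\xi=\overline\kappa-\xi,\qquad \delta=\frac{B\,|\log(a+\epsilon)|}{4\pi(1+\mu)^2}.
\]
This is the linear system of \cite[Theorem 1.2(b)]{Ohm}, which governs small periodic strokes there. Theorem \ref{thm:beam} derives it from the bulk equations. It also shows that the time scale and the parameter $\delta$ depend on the amplitude of the forcing once $a>\epsilon$.

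\emph{4. Strokes of fixed size.} A resistive force theory with coefficients of order $1/|\log\epsilon|$ assigns vanishing work to any fixed stroke. By Theorem \ref{thm:finite}(a), no such theory, with or without memory, is the slender limit of Oldroyd-B at fixed amplitude and relaxation time. Part (b) applies whatever the elasticity of the filament. It says that a filament doing vanishing work can leave a point of its initial position only by drawing one of its ends through that point. This resembles the reptation of polymer chains \cite{dG}.

\subsection{Discussion}
We have not determined the tangential force when $a=\epsilon^\alpha$ with $\alpha<1$, and \eqref{eq:RFT} should not be expected to give it in general. Indeed, an infinite cylinder sliding along the axis of a unit pipe at speed $U(t)$ drives the exact solution $u=U(t)\log|x'|\,e_3/\log\epsilon$. Its drag coefficient is $2\pi/|\log\epsilon|$ at every speed. Sliding does not disturb the linking of material loops.

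Our estimates concern forces of first order in $a$. They do not give the swimming speed, which is of second order and receives further nonlinear contributions \cite{FPW,Lauga}. They also use that Oldroyd-B polymers stretch affinely and without bound. For finitely extensible polymers we expect the growth of the effective radius to saturate.

\section{Kinematic estimates}\label{sec:kin}
The estimates of this section do not use the momentum equation. Constants $c$ depend only on $\Omega$, $\mu$ and $M$. Whenever $L$ appears, it is taken sufficiently large in terms of these. Note that $a,\epsilon\le e^{-L}$ and $|\log\rho|\le L$.

\subsection{Averages along a curve}
Fix a smooth probability density $\psi$ supported in the unit ball. Write $\psi_r=r^{-3}\psi(\cdot/r)$ and $v_r=\psi_r*v$.

\begin{lemma}\label{lem:avg}
Let $Y$ be $M$-admissible, $v\in H^1_0(\Omega)$ and $0<r\le r'\le\frac12$. Then
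\begin{align}
\norm{\osc_{B_{2r}(Y(\cdot))}v_r}_{L^2(I)}+r^{-1}\norm{v-v_r}&\le c\norm{\nabla v}, \label{eq:av1}\\
\norm{(v_r-v_{r'})\circ Y}_{L^2(I)}&\le c\big(1+\log(r'/r)\big)^{1/2}\norm{\nabla v}, \label{eq:av2}\\
\norm{v_r\circ Y}_{L^2(I)}+r^{-1}\norm{v}_{L^2(N_r(Y))}&\le c|\log r|^{1/2}\norm{\nabla v}, \label{eq:av3}\\
\norm{v/(r+\dist(\cdot,Y(I)))}&\le c|\log r|\,\norm{\nabla v}. \label{eq:av4}
\end{align}
\end{lemma}

\begin{proof}
On $B_{2r}(Y(s))$ we have $|\nabla v_r|^2\le cr^{-3}\int_{B_{3r}(Y(s))}|\nabla v|^2$. A given point lies in $B_{3r}(Y(s))$ for a set of $s$ of measure at most $cr$. This bounds the first term of \eqref{eq:av1}, and the bound on the second is standard.

Integrating $|\p_\lambda v_\lambda(x)|\le c\lambda^{-3}\int_{B_\lambda(x)}|\nabla v|$ over $r<\lambda<r'$ gives
\[
|v_r-v_{r'}|(Y(s))\le c\int_{B_{r'}(Y(s))}\frac{|\nabla v(y)|}{(r+|Y(s)-y|)^2}\,dy=:c\,\mathcal K[|\nabla v|](s).
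\]
The kernel of $\mathcal K\mathcal K^*$ is at most $c(r+|s-s'|)^{-1}$ and vanishes for $|s-s'|>2Mr'$. Schur's test yields \eqref{eq:av2}.

Taking $r'=\frac12$ and using Poincar\'e's inequality bounds the first term of \eqref{eq:av3}. The second is then bounded using \eqref{eq:av1} and $\norm{v_r}_{L^2(N_r(Y))}^2\le cr^2\int_I\sup_{B_{2r}(Y(s))}|v_r|^2\,ds$. Summing the square of \eqref{eq:av3} over dyadic neighborhoods gives \eqref{eq:av4}.
\end{proof}

\subsection{The outer force law}
We first express the force through the motion of the fluid at distance $\rho$ from the filament.

\begin{proposition}\label{prop:outer}
Let $Y$ be $M$-smooth, let $\varphi$ be a test field with $\norm{\varphi}_{C^8}\le1$, and put $g=({\bf I}-\frac12\et\otimes\et)\,\varphi\circ Y$. There is a test field $w$, equal to $\varphi$ on $N_\rho(Y)$, such that for every flow
\begin{equation}\label{eq:outer}
\bigg|\langle f,w\rangle-\frac{4\pi}L\int_Ig\cdot\Big(u_\rho+\mu\int_{-\infty}^te^{t'-t}(d_{t',t})_\rho\,dt'\Big)\circ Y\;|Y_s|\,ds\bigg|
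\le c\,\wn\Big(\frac{\D+\E}L\Big)^{1/2}+c\,\frac{\E}{\rho}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: construction of $w$.} Parameterize $Y$ by arclength $s\in[0,\ell]$. Extend it by a fixed small length at both ends, so that it has a tubular neighborhood of fixed radius in $\Omega$. Lemma \ref{lem:avg} applies to the extended curve. Using a parallel normal frame, write
\[
x=Y(s)+n,\qquad n=y_1e_1(s)+y_2e_2(s),\qquad r=|y|,\qquad e_r=n/r .
\]
Then $dx=J\,dy\,ds$ and $\nabla=\nabla_y+J^{-1}\et\,\p_s$, with $J=1+O(r)$.

Let $P_\alpha(x)=Y(s)+\alpha n$. The map $P_0$ has rank one, so the homotopy formula for closed two-forms gives $\varphi=\curl A$ in the tube, where
\[
A(x)=\int_0^1\nabla P_\alpha(x)^{\rm T}\big(\varphi(P_\alpha(x))\times n\big)\,d\alpha .
\]
The field $A$ is bounded in $C^5$. Since $\nabla P_\alpha=\et\otimes\et+\alpha({\bf I}-\et\otimes\et)+O(r)$, the difference $A-g\times n$ vanishes to second order on the curve.

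Let $\lambda=1/L$. Choose a cutoff $\zeta(s)$ equal to one on $[-\lambda,\ell+\lambda]$ and supported in $[-2\lambda,\ell+2\lambda]$, with $|\zeta^{(j)}|\le c\lambda^{-j}$. Choose a cutoff $\vartheta(r)$ equal to one on $[2\rho,\lambda/2]$ and supported in $[\rho,\lambda]$, with $|\vartheta^{(j)}|\le cr^{-j}$. Set
\[
L'=\int_0^\infty\vartheta(r)\,\frac{dr}r=L+O(\log L),\qquad \chi(r)=\frac1{L'}\int_r^\infty\vartheta(r')\,\frac{dr'}{r'},\qquad w=\curl(\zeta\chi A).
\]
Then $w$ is a test field and $w=\varphi$ on $N_\rho(Y)$. For $r\le\lambda$ we have $\chi\le\frac cL\log\frac{4\lambda}{r+\rho}\le\frac{c\lambda}{L(r+\rho)}$. Hence $|\nabla^j(\zeta\chi)|\le cL^{-1}(r+\rho)^{-j}$ for $1\le j\le5$. As $|A|\le cr$,
\begin{equation}\label{eq:wbd}
|\nabla^jw|\le cL^{-1}m^j\qquad(1\le j\le4),
\end{equation}
where $1/m$ is $\rho$ plus the distance to the extended curve.

\emph{Step 2: a Green's identity.} We claim that there is a function $q$ with $|q|\le c/(L\rho)$ such that, for every vector field $v\in H^1_0(\Omega)$,
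\begin{equation}\label{eq:green}
\bigg|\int(\nabla w:\nabla v-q\dv v)\,dx-\frac{4\pi}L\int_0^\ell g\cdot v_\rho(Y(s))\,ds\bigg|\le c\,\wn L^{-1/2}\norm{\nabla v}.
\end{equation}
In each cross section define
\[
w_0=\nabla_y\times(\chi\,g\times n)=\chi\,\varphi(Y(s))-\frac{\vartheta}{L'}\big(g-(g\cdot e_r)e_r\big),\qquad q_0=\frac{2\vartheta\,g\cdot e_r}{L'r},
\]
and let $q=\zeta q_0$. Each term of $\nabla w-\zeta\nabla_yw_0$ involves an $s$-derivative or $A-g\times n$. It is therefore supported in $r\le\lambda$ and bounded by $c\lambda^{-1}(\chi+L^{-1})$, so its $L^2$ norm is at most $c/L$. Replacing $J$ by one makes an error of the same size, and so does the term $q\,\et\cdot\p_sv$ of $q\dv v$. For the latter, integrate by parts in $s$ and use that $\p_s(\zeta q_0\et)$ has zero mean on circles and is bounded by $c/(L\lambda r)$. Poincar\'e's inequality on circles bounds the result by $\frac{c}{L\lambda}\int_{r\le\lambda}|\nabla v|\le\frac cL\norm{\nabla v}$. Thus, up to $cL^{-1}\norm{\nabla v}$, the first integral in \eqref{eq:green} equals
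\[
\int\zeta(s)\int(-\Delta_yw_0+\nabla_yq_0)\cdot v\,dy\,ds .
\]

For $2\rho\le r\le\lambda/2$ we have $L'w_0=-\varphi(Y(s))\log r+(g\cdot e_r)e_r$, up to a constant. Its normal part, with pressure $L'q_0$, is the planar Stokeslet with force $4\pi g_\perp$. Its tangential part is harmonic with source $2\pi\,\varphi\cdot\et=4\pi\,g\cdot\et$. Therefore $-\Delta_yw_0+\nabla_yq_0=F_{\rm in}+F_{\rm out}$, where
\[
|F_{\rm in}|\le\frac{c}{L\rho^2}{\bf 1}_{r\le2\rho},\qquad \int F_{\rm in}\,dy=\frac{4\pi}{L'}\,g,\qquad |F_{\rm out}|\le\frac{c}{L\lambda^2}{\bf 1}_{r\le\lambda}.
\]
By \eqref{eq:av3}, $F_{\rm out}$ contributes at most $cL^{-1}(\log L)^{1/2}\norm{\nabla v}$. By \eqref{eq:av1}, replacing $v$ by $v_\rho(Y(s))$ in the term with $F_{\rm in}$ costs $cL^{-1}\norm{\nabla v}$. By \eqref{eq:av3}, so does replacing $L'$ by $L$ and $\zeta$ by ${\bf 1}_{[0,\ell]}$. This proves \eqref{eq:green}.

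\emph{Step 3: the three terms of $f$.} The viscous term is given by \eqref{eq:green} with $v=u$. By \eqref{eq:wbd}, $\norm{\nabla^4w}\le c/(L\rho^3)$. Since $\nu\le\rho^6$, the hyperviscous term is at most $c\D^{1/2}/L$. By \eqref{eq:lodge}, the polymer term is
\[
\int\sigma:\nabla w=\mu\int_{-\infty}^te^{t'-t}\int(H+H^{\rm T}+HH^{\rm T})(x):\nabla w\big(x+d(x)\big)\,dx\,dt',
\]
where $d=d_{t',t}$ and $H=\nabla d$. The part with $HH^{\rm T}$ is at most $c\norm{H}^2/\rho$.

Treating the cases $|d|\le1/(2m(x))$ and $|d|>1/(2m(x))$ separately, \eqref{eq:wbd} gives
\[
|\nabla w(x+d)-\nabla w(x)|\le\frac{c}{L\rho}\,m(x)\,|d| .
\]
By \eqref{eq:av4}, we may thus replace $\nabla w(x+d)$ by $\nabla w(x)$ in the linear part, at a cost $c\norm{H}^2/\rho$. Next, $\int H^{\rm T}:\nabla w=0$ because $\dv w=0$.

Finally, $\det({\bf I}+H)=1$ implies $|\tr H|\le c|H|^2$. This follows by expanding the determinant if $|H|\le1$, and is trivial otherwise. Hence $|\int q\dv d|\le c\norm{H}^2/\rho$. We apply \eqref{eq:green} with $v=d$ and integrate in $t'$ using \eqref{eq:E}.
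\end{proof}

\subsection{Material loops}
The following lemma contains the topological part of the argument. For $t'\le t$ define
\[
Q(t',t)=(1+t-t')\int_{t'}^t\big(\norm{\nabla u(\tau)}^2+\norm{\nabla d_{t',\tau}}^2\big)\,d\tau .
\]

\begin{lemma}\label{lem:loops}
Let $X$ be a material curve of a flow, and suppose that $X(\cdot,t')$ is $M$-admissible. Let $t\ge t'$ and $0<r\le r_*(M)$. There are nonnegative functions $\Delta,R$ on $I$ with
\[
\norm{\Delta}_{L^2(I)}\le c\big(r+r^{-1/3}Q(t',t)^{1/2}\big),\qquad \norm{R}_{L^2(I)}\le c\big(r+\norm{\nabla d_{t',t}}\big),
\]
such that the following holds for each $s\in I$, with $x=X(s,t')$. If both ends of the curve stay outside the closed ball $\overline B_{\Delta(s)}(x)$ during $[t',t]$, then $X(I,\tau)$ meets this ball for every $\tau\in[t',t]$. Moreover, at time $t$ there is a point $X(s',t)$ in this ball with
\begin{equation}\label{eq:thread}
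|X(s',t)-x-(d_{t',t})_r(x)|\le R(s).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a family of circles.} Divide $I$ into at most $c$ intervals $I'$, each with a unit vector $e$ such that $X_s(\cdot,t')\cdot e\ge1/(2M)$ within distance $2Mr_*$ of $I'$. Fix one of them, and let $e_\theta$ parameterize the unit circle in $e^\perp$. For $s\in I'$ and $r<\varrho<2r$ put
\[
\gamma(\theta)=X(s,t')+\varrho\,e_\theta,\qquad G(\theta,\tau)=d_{t',\tau}(\gamma(\theta)).
\]
The closed flat disc bounded by $\gamma$ meets $X(I,t')$ only at its center, and does so transversally. The map $(s,\varrho,\theta)\mapsto\gamma$ is injective with Jacobian at least $r/c$.

Write $[\,\cdot\,]=\int_{I'}\frac1r\int_r^{2r}(\cdot)\,d\varrho\,ds$. We have $|\p_\theta G|\le2r|\nabla d_{t',\tau}|\circ\gamma$ and $\p_\tau G=u\circ\phi_{t',\tau}\circ\gamma$ almost everywhere. Volume preservation and the Sobolev inequality give
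\begin{equation}\label{eq:fub}
\big[\norm{\p_\theta G}_{L^2_\theta}^2\big]\le c\norm{\nabla d_{t',\tau}}^2,\qquad
\big[\norm{\p_\tau G}_{L^6_\theta}^2\big]\le\big[\norm{\p_\tau G}_{L^6_\theta}^6\big]^{1/3}\le cr^{-2/3}\norm{\nabla u(\tau)}^2 .
\end{equation}

\emph{Step 2: control of a whole loop at all times.} We claim that
\begin{equation}\label{eq:sup}
\sup_{\theta,\tau}|G|^2\le c(1+t-t')\int_{t'}^t\big(\norm{\p_\theta G}_{L^2_\theta}^2+\norm{\p_\tau G}_{L^6_\theta}^2\big)\,d\tau .
\end{equation}
Fix $\theta_0$, and let $G_j(\tau)$ be the mean of $G$ over the arc of length $2\pi2^{-j}$ centered at $\theta_0$. Then $G_j(t')=0$ and
\[
|G_{j+1}-G_j|\le c2^{-j/2}\norm{\p_\theta G}_{L^2_\theta},\qquad |\p_\tau G_j|\le c2^{j/6}\norm{\p_\tau G}_{L^6_\theta}.
\]
Integrating $\p_\tau|G_{j+1}-G_j|^2$ gives
\[
\sup_\tau|G_{j+1}-G_j|^2\le c2^{-j/3}\int_{t'}^t\norm{\p_\theta G}_{L^2_\theta}\norm{\p_\tau G}_{L^6_\theta}\,d\tau .
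\]
Also $|G_0|\le c\int_{t'}^t\norm{\p_\tau G}_{L^6_\theta}\,d\tau$. Since $G_j\to G(\theta_0,\cdot)$, summing over $j$ proves \eqref{eq:sup}.

At the final time, let $v=(d_{t',t})_r(X(s,t'))$. By \eqref{eq:fub} and \eqref{eq:av1},
\begin{equation}\label{eq:fin}
\big[\sup_\theta|G(\theta,t)-v|^2\big]\le c\big[\norm{\p_\theta G(\cdot,t)}_{L^2_\theta}^2+\norm{G(\cdot,t)-v}_{L^2_\theta}^2\big]\le c\norm{\nabla d_{t',t}}^2 .
\end{equation}
Define
\[
\Delta(s)=2r+\Big(\frac3r\int_r^{2r}\sup_{\theta,\tau}|G|^2\,d\varrho\Big)^{1/2},\qquad
R(s)=2r+\Big(\frac3r\int_r^{2r}\sup_\theta|G(\theta,t)-v|^2\,d\varrho\Big)^{1/2}.
\]
The stated $L^2$ bounds follow from \eqref{eq:fub}--\eqref{eq:fin}. By Chebyshev's inequality, for each $s$ we can choose $\varrho$ so that the loop $\gamma_\tau=\phi_{t',\tau}\circ\gamma$ lies in $\overline B_{\Delta(s)}(x)$ for all $\tau\in[t',t]$, and also in $\overline B_{R(s)}(x+v)$ for $\tau=t$.

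\emph{Step 3: linking.} Let $\bar\gamma_\tau$ be the mean of $\gamma_\tau$, and let $\mathbb D$ be the closed unit disc. Define
\[
\Phi_\tau:\mathbb D\times I\to\R^3,\qquad \Phi_\tau(\alpha e^{i\theta},s')=\alpha\gamma_\tau(\theta)+(1-\alpha)\bar\gamma_\tau-X(s',\tau).
\]
This map is jointly continuous with $\tau$. It has no zero on $\p\mathbb D\times I$, because $\phi_{t',\tau}$ is injective. It has no zero on $\mathbb D\times\{0,1\}$, by the hypothesis on the ends. Its Brouwer degree at $0$ is therefore independent of $\tau$.

At $\tau=t'$ there is exactly one zero, and it is nondegenerate, so the degree is $\pm1$. Hence $X(I,\tau)$ meets the convex hull of $\gamma_\tau$ for every $\tau$. Both conclusions follow.
\end{proof}

\subsection{The co-moving sheath}
We now consider a flow and a material curve $X$ such that, for all $t'\le t\le T$,
\begin{enumerate}
\item[(H1)] $X(\cdot,t)$ is $M$-admissible and $\norm{X(t)-X(t')}_{C^1}\le Ma(1+t-t')$;
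\item[(H2)] if $t-t'\le\sqrt L$ and $\epsilon\le s\le1-\epsilon$, then $|\nabla d_{t',t}|\le Ma(1+t-t')$ on $B_{\epsilon/M}(X(s,t'))$;
\item[(H3)] $\E(t)+\int_{t-1}^t\D\le Ma^2/L$.
\end{enumerate}
We measure the deformation between two times by
\[
\Xi(t',t)=1+t-t'+\frac{\sqrt L}a\Big(\norm{\nabla d_{t',t}}^2+\int_{t'}^t\big(\norm{\nabla u}^2+\norm{\nabla d_{t',\tau}}^2\big)\,d\tau\Big)^{1/2}.
\]
By Fubini's theorem, the integral of the expression in parentheses against $e^{t'-t}dt'$ equals $\frac2\mu\E(t)+\int_0^te^{\tau-t}(\norm{\nabla u}^2+\frac2\mu\E)\,d\tau$. Thus (H3) implies
\begin{equation}\label{eq:Xi}
\int_{-\infty}^te^{t'-t}\,\Xi(t',t)^2\,dt'\le c .
\end{equation}
The first lemma says that the fluid at distance $\rho$ follows the normal motion of the filament.

\begin{lemma}\label{lem:slip}
Assume {\rm(H1)} and {\rm(H2)}. Let $Y$ be $M$-admissible with $\norm{Y-X(t)}_{C^1}\le3Ma$. Let
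\[
S=X(t)-X(t')-(d_{t',t})_\rho\circ Y,
\]
and let $S_\perp$ be its component orthogonal to $Y_s$. Then, with $\Xi=\Xi(t',t)$,
\[
\norm{S_\perp}_{L^1(I)}\le c\,\wn\,a\,\Xi^2,\qquad \norm{S}_{L^1(I)}\le c(\wn+\wt)\,a\,\Xi^2 .
\]
\end{lemma}

\begin{proof}
By (H1) and \eqref{eq:av3},
\begin{equation}\label{eq:crude}
\norm{S}_{L^2(I)}\le ca\Xi .
\end{equation}
This proves the lemma if $\Xi\ge\sqrt L$, so assume $\Xi\le\sqrt L$. Then $|Y-X(t')|\le\rho$. For $r\le\rho$ put
\[
S^r=X(t)-X(t')-(d_{t',t})_r\circ X(t').
\]
By \eqref{eq:av1} and \eqref{eq:av2},
\begin{equation}\label{eq:Sr}
\norm{S-S^r}_{L^2(I)}\le c\Big(\frac{1+\log(\rho/r)}L\Big)^{1/2}a\,\Xi .
\end{equation}

First take $r=\epsilon/M$, so that $\log(\rho/r)=\log(ML)+L\wt^2$. Since $X(t)-X(t')=d_{t',t}\circ X(t')$, (H2) gives $|S^r|\le c\epsilon a\Xi$ on $[\epsilon,1-\epsilon]$. On the rest of $I$ we use \eqref{eq:crude} and the Cauchy--Schwarz inequality. This proves the second estimate. If $a\le\epsilon$, then $\wt\le\wn$ and the first estimate follows too.

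If $a>\epsilon$, take $r=a/L$. Then $\rho/r\le2L^2$, so the right side of \eqref{eq:Sr} is at most $c\,\wn a\Xi$. We apply Lemma \ref{lem:loops}. Since $Q\le a^2\Xi^3/L\le a^2\sqrt L$,
\[
\norm{\Delta}_{L^2}\le ca^{2/3}L,\qquad \norm{R}_{L^2}\le ca\Xi/\sqrt L .
\]
Let $\mathcal G=\{s\in[a^{1/4},1-a^{1/4}]:\Delta(s)\le a^{1/3}\}$. Because $a\le e^{-L}$, we have $|I\setminus\mathcal G|\le1/L$. By \eqref{eq:crude}, this set contributes at most $ca\Xi/\sqrt L$ to $\norm{S_\perp}_{L^1}$.

Let $s\in\mathcal G$. During $[t',t]$ the ends stay at distance at least $a^{1/4}/M-Ma\sqrt L>a^{1/3}$ from $X(s,t')$. So there is $s'$ satisfying \eqref{eq:thread} and $|X(s',t)-X(s,t')|\le a^{1/3}$. In particular $|s-s'|\le ca^{1/3}$. The chord $C=X(s,t)-X(s',t)$ therefore satisfies
\[
|S^r(s)-C|\le R(s),\qquad C=(s-s')\big(Y_s(s)+O(a^{1/6})\big).
\]
It follows that $|C_\perp|\le ca^{1/6}|C|$, and hence $|S^r_\perp|\le cR+ca^{1/6}|S^r|$ on $\mathcal G$. Together with \eqref{eq:crude} and \eqref{eq:Sr}, this gives the first estimate.
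\end{proof}

The second lemma relates the averaged displacement to the averaged Eulerian velocity.

\begin{lemma}\label{lem:transport}
For any flow and any $M$-admissible $Y$,
\[
\Big\|\Big((d_{t',t})_\rho-\int_{t'}^tu_\rho\,d\tau\Big)\circ Y\Big\|_{L^1(I)}\le cL^{-1/2}a\,\Xi(t',t)^2 .
\]
\end{lemma}

\begin{proof}
Given $g:I\to\R^3$ with $|g|\le1$, let $k(x)=\int_Ig(s)\psi_\rho(Y(s)-x)\,ds$. This field is supported in $\overline{N_\rho(Y)}$, with $|k|\le c\rho^{-2}$ and $|\nabla k|\le c\rho^{-3}$. By duality it suffices to estimate $\int k\cdot(d_{t',t}-\int_{t'}^tu\,d\tau)\,dx$.

We truncate the displacement to discard particles that travel far. Let $\Theta:\R^3\to\R^3$ be smooth, with $\Theta(v)=v$ for $|v|\le\rho$, $\Theta(v)=0$ for $|v|\ge2\rho$, and $|\nabla\Theta|\le c$. Then $|\Theta(v)-v|\le c|v|^2/\rho$, and \eqref{eq:av3} gives
\[
\Big|\int k\cdot\big(d_{t',t}-\Theta(d_{t',t})\big)\Big|\le c\rho^{-1}L\norm{\nabla d_{t',t}}^2\le ca\Xi^2/L .
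\]
Write $d=d_{t',\tau}$ and $\phi=\phi_{t',\tau}$. By volume preservation,
\begin{equation}\label{eq:dtau}
\frac d{d\tau}\int k\cdot\Theta(d)-\int k\cdot u=\int\big(\nabla\Theta(d)^{\rm T}k-k\circ\phi\big)\cdot(u\circ\phi).
\end{equation}
The last integrand vanishes unless $\phi(x)\in N_{3\rho}(Y)$. Volume preservation also gives $\norm{k-k\circ\phi}^2=2\int k\cdot(k-k\circ\phi)$. Since $|\nabla\Theta(d)-{\bf I}|^2\le c|d|/\rho$, we find
\[
\norm{\nabla\Theta(d)^{\rm T}k-k\circ\phi}^2\le c\rho^{-5}\int_{N_\rho(Y)}|d|\le c\rho^{-3}\sqrt L\,\norm{\nabla d}.
\]
Also $\norm{u}_{L^2(N_{3\rho}(Y))}\le c\rho\sqrt L\norm{\nabla u}$. By H\"older's inequality, the integral of \eqref{eq:dtau} over $[t',t]$ is at most $c\rho^{-1/2}(a\Xi)^{3/2}(t-t')^{1/4}$ in absolute value. The lemma follows because $a/\rho\le1/L$.
\end{proof}

We combine these lemmas with the outer force law. Define
\begin{equation}\label{eq:Z}
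Z(t)=X(t)+\mu\int_{-\infty}^te^{t'-t}X(t')\,dt' .
\end{equation}

\begin{proposition}\label{prop:law}
Assume {\rm(H1)--(H3)}, and let $0\le t_1\le t_2\le\min\{t_1+1,T\}$. Let $Y,\varphi,g,w$ be as in Proposition \ref{prop:outer}, with $\norm{Y-X(t_1)}_{C^1}\le Ma$. Then
\[
\bigg|\int_{t_1}^{t_2}\langle f,w\rangle\,dt-\frac{4\pi}L\int_Ig\cdot\big(Z(t_2)-Z(t_1)\big)|Y_s|\,ds\bigg|\le c\,\frac aL\,\omega,\qquad \omega:=\wn+\wt\norm{g\cdot\et}_{L^\infty}.
\]
\end{proposition}

\begin{proof}
By (H3), the right side of \eqref{eq:outer} integrates to at most $c\,\wn a/L$. Write $(g,v)=\int_Ig\cdot v\,|Y_s|\,ds$. For $t\in[t_1,t_2]$ and $t'\le t$, Lemma \ref{lem:slip} gives
\begin{equation}\label{eq:pair}
\big|\big(g,\,(d_{t',t})_\rho\circ Y-X(t)+X(t')\big)\big|\le c\,\omega\,a\,\Xi(t',t)^2 .
\end{equation}
By \eqref{eq:Xi}, we may therefore replace the memory term in \eqref{eq:outer} by
\[
\mu\int_{-\infty}^te^{t'-t}\big(X(t)-X(t')\big)\,dt'=\p_t(Z-X),
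\]
with an error of at most $c\,\omega a/L$.

For the viscous term, \eqref{eq:Xi} provides $t'\in[t_1-1,t_1]$ with $\Xi(t',t_1)+\Xi(t',t_2)\le c$. We apply Lemma \ref{lem:transport} and \eqref{eq:pair} to the pairs $(t',t_2)$ and $(t',t_1)$ and subtract. This gives
\[
\Big|\Big(g,\int_{t_1}^{t_2}u_\rho\circ Y\,dt-X(t_2)+X(t_1)\Big)\Big|\le c\,\omega\,a .\qedhere
\]
\end{proof}

\section{Viscoelastic drag and elastohydrodynamics}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:force}]
We verify (H1)--(H3) with a larger $M$. The flow of $u$ agrees with that of $ab$ on the filament, so $X$ is material. Since $X_t=ab(X,t)$, (H1) holds. On $\Sigma(t')$ we have $|\nabla d_{t',t}|\le c(e^{ca(t-t')}-1)$, which gives (H2).

For (H3), fix $t$ and apply Proposition \ref{prop:outer} with $Y=X(\cdot,t)$ and $\varphi=b(t)/M$. The field $b-Mw$ vanishes on $N_\rho(Y)$, which contains $\overline{\Sigma(t)}$. By \eqref{eq:energy}, \eqref{eq:sol}, \eqref{eq:outer} and \eqref{eq:av3},
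\[
\dot\E+\E+\D\le aM\langle f,w\rangle\le ca\Big(\frac{\D+\E}L\Big)^{1/2}+c\,\frac a\rho\,\E\le\frac12(\D+\E)+c\,\frac{a^2}L .
\]
Here we used $a/\rho\le1/L$ to absorb the nonlinear term. As $\E(0)=0$, (H3) follows with a constant independent of $T$.

Now apply Proposition \ref{prop:law} with $Y=X(\cdot,t_1)$ and the given $\varphi$. For $t\in[t_1,t_2]$ we have $\overline{\Sigma(t)}\subset N_\rho(Y)$, so $\langle f,w\rangle=\langle f,\varphi\rangle$. Moreover $f^{\rm RFT}=\frac{4\pi}L({\bf I}-\frac12\et\otimes\et)Z_t$, and $|Z_t|\le ca$. The quantities $\et$, $|X_s|$ and $\varphi(X)$ vary by $O(a)$ over $[t_1,t_2]$. Freezing them at $t_1$ thus makes an error $O(a^2/L)$, and we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that $X(\cdot,t')$ is $M$-admissible, and let $\Gamma_{t',t}$ be the set traced by the ends during $[t',t]$. In Lemma \ref{lem:loops}, either $\Gamma_{t',t}$ meets $\overline B_{\Delta(s)}(x)$, or every $X(I,\tau)$ does. Taking $r=Q(t',t)^{3/8}$ gives
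\begin{equation}\label{eq:rept}
\int_I\sup_{t'\le\tau\le t}\dist\big(X(s,t'),\,X(I,\tau)\cup\Gamma_{t',t}\big)^2\,ds\le c\,Q(t',t)^{3/4}.
\end{equation}
If this $r$ exceeds $r_*$, the bound holds because $\Omega$ is bounded. If $Q=0$, nothing moves.

For $t'\le0$ we have $d_{t',\tau}=d_{0,\tau}$, so \eqref{eq:E} gives $\norm{\nabla d_{0,\tau}}^2\le\frac2\mu e^\tau\E(\tau)$. Hence $Q(0,T)\le c\int_0^T(\E+\D)$, which proves (b).

For (a), let $W=\int_0^T\langle f,ab\rangle\,dt$, and let constants depend on the stroke and on $T$. By \eqref{eq:energy} and \eqref{eq:sol}, $W\ge\int_0^T(\E+\D)$. Choose an interior point $(s_0,t_0)$ at which $X_t\times X_s\ne0$. The map $X$ is injective near $(s_0,t_0)$, and $X(\cdot,t_0)$ is embedded. So for a small $\tau_0>0$,
\[
X(s_0,t_0)\notin X(I,t_0+\tau_0)\cup\Gamma_{t_0,t_0+\tau_0}.
\]
By continuity, the left side of \eqref{eq:rept} with $t=t'+\tau_0$ has a positive lower bound for $t'$ in an interval $J_0$ about $t_0$. This bound and $J_0$ depend only on $X$. Using \eqref{eq:E},
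\[
c^{-1}\le\int_{J_0}Q(t',t'+\tau_0)\,dt'\le c\int_0^T(\E+\D)\le cW .
\]

For the upper bound, \eqref{eq:lodge} gives $\norm{\sigma}_{L^1}\le c(1+\E)$. Therefore
\begin{equation}\label{eq:upper}
\dot\E+\E+\D\le\langle f,ab\rangle\le c(1+\E+\D^{1/2}),
\end{equation}
and Gr\"onwall's inequality bounds $\E$, $\int_0^T\D$ and $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beam}]
Here constants may also depend on $\beta$, $T$ and $\kappa_0$. Let $\eta_k$ be the smooth eigenfunctions of the free beam. They form an orthonormal basis of $L^2(I;\R^2)$, and $\int_I(\eta_k)_{zz}\cdot v_{zz}=\lambda_k\int_I\eta_k\cdot v$ for all $v\in H^2$, with $0\le\lambda_k\uparrow\infty$. For $y(z,t)$ with coefficients $y_k=\int_I\eta_k\cdot y$, set
\[
\mathcal R_k[y](t)=y_k(t)+\mu\int_0^te^{t'-t}y_k\,dt'+\beta\int_0^t\Big(\lambda_ky_k-\int_I\kappa_0\cdot(\eta_k)_{zz}\,dz\Big)dt' .
\]
The weak form of \eqref{eq:limit} is $\mathcal R_k[\bar h]=0$ for all $k$, and each of these Volterra equations has a unique solution. With $v=\int_0^te^{t'-t}\bar h_t\,dt'$, the partial sums satisfy
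\[
\frac12\frac d{dt}\int_I\big(\beta|\bar h_{zz}-\kappa_0|^2+\mu|v|^2\big)+\int_I\big(|\bar h_t|^2+\mu|v|^2\big)=-\beta\int_I(\bar h_{zz}-\kappa_0)\cdot\dot\kappa_0 .
\]
Hence $\bar h\in L^\infty_tH^2\cap H^1_tL^2\subset C_tC^1$.

Let $y=h/a$. Since $B=4\pi\beta/L$, Gr\"onwall's inequality in \eqref{eq:beamen} gives (H3) and $\norm{y_{zz}}_{L^2}\le c$. In particular $y$ is continuous in time with values in $C^1$. The bending energy does not control rigid motions, so we use a continuity argument. Let $T_*\le T$ be maximal such that $\norm{y-\bar h}_{C^1}\le1$ on $[0,T_*]$.

On $[0,T_*]$ the material curve $X=(h,z)$ satisfies (H1), with $M$ independent of $a$ and $\epsilon$. It satisfies (H2) because $d_{t',t}=(h(z,t)-h(z,t'),0)$ in $\Sigma(t')$. Let $Y(z)=(0,z)$, so that $\overline{\Sigma(t)}\subset N_\rho(Y)$. Extend $\eta_k$ smoothly beyond $I$, and let $\varphi$ be the curl of a fixed cutoff of $(\eta_{k,1}x_2-\eta_{k,2}x_1)e_3$. Then $\varphi=(\eta_k,0)$ near $Y(I)$, and $\varphi\cdot\et=0$.

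The corresponding field $w$ is allowed in \eqref{eq:beamsol}. Applying Proposition \ref{prop:law} on consecutive time intervals and dividing by $4\pi a/L$, we obtain
\[
\sup_{[0,T_*]}|\mathcal R_k[y]|\le c_k\,\wn .
\]
By Gr\"onwall's inequality, $|y_k-\bar h_k|\le c_k\,\wn$ on $[0,T_*]$. For every large $K$,
\[
\sup_{[0,T_*]}\norm{y-\bar h}_{L^2}^2\le c_K\,\wn^2+c\,\lambda_K^{-1}.
\]
So the left side tends to zero as $a+\epsilon\to0$. Interpolating with the $H^2$ bound, $\sup_{[0,T_*]}\norm{y-\bar h}_{C^1}\to0$. Thus $T_*=T$ for small $a+\epsilon$, and the theorem follows.
\end{proof}

\appendix
\section{Existence of solutions}\label{app}
We prove Proposition \ref{prop:exist}. All parameters are now fixed, with $\nu>0$. Let $V\subset C^{2,1/2}$ be the closure of the test fields in $H^4$, with norm $\D^{1/2}$. Let $V_n$ be increasing finite dimensional spaces of smooth test fields whose union is dense in $V$.

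We use the following compactness property. If $u_j\rightharpoonup u$ in $L^2(0,T;V)$, then the flow maps of $u_j$ are bounded in $C^{2,1/2}$ and equicontinuous in time. By the Arzel\`a--Ascoli theorem and uniqueness for Lipschitz ODEs, they converge to those of $u$ in $C^2$, uniformly in $(t',t)$. By \eqref{eq:lodge}, the stresses and the energies $\E$ converge uniformly.

We impose the constraint on the filament through a penalty parameter $N$. For a prescribed stroke we seek $u=ab+v$, with $v(t)\in V_n$, such that
\[
\langle f,w\rangle+N\int_{\Sigma(t)}v\cdot w=0\qquad\text{for all }w\in V_n .
\]
For the elastic filament, let $\Pi$ average the first two components of a field over the cross sections of $\Sigma(0)$, and put $h=\Pi d_{0,t}$. We seek $u(t)\in V_n$ such that, for all $w\in V_n$,
\[
\langle f,w\rangle+B\int_I(h_{zz}-a\kappa_0)\cdot\big(\Pi(w\circ\phi_{0,t})\big)_{zz}
+N\int_{\phi_{0,t}(\Sigma(0))}\big(u_3w_3+\p_1u\cdot\p_1w+\p_2u\cdot\p_2w\big)=0 .
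\]
In both systems the present value of the unknown enters through a coercive bilinear form on $V_n$. Its coefficients and all other terms are locally Lipschitz functions of the history in $L^1(0,t;V_n)$. Picard iteration gives a local solution.

Testing with $v$ in the first system yields \eqref{eq:upper}, and testing with $u$ in the second yields \eqref{eq:beamen}. In each case the nonnegative penalty appears in addition on the left. The solutions therefore extend to $[0,T]$ and are bounded in $L^2(0,T;V)$, uniformly in $n$ and $N$. The time integrals of the penalized quantities are $O(1/N)$.

We let $n\to\infty$ and then $N\to\infty$ along subsequences. The energy inequalities pass to the limit by weak lower semicontinuity; for \eqref{eq:sol} we first integrate over an arbitrary time interval. In the first problem the limit satisfies $u=ab$ in $\Sigma(t)$. In the second it satisfies $u_3=0$ and $\p_1u=\p_2u=0$ in $\phi_{0,t}(\Sigma(0))$. Each cross section then translates in its own plane, which is \eqref{eq:beam}.

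After the limit $n\to\infty$, the penalized equations hold for all $w\in V$. Let $w$ be a test field allowed in \eqref{eq:sol} or \eqref{eq:beamsol} at a time $t_0$. For $t$ near $t_0$ and $N$ large, its penalty term vanishes identically. We may thus pass to the limit in the equation integrated over a short interval about $t_0$. Shrinking the interval gives the equation at every Lebesgue point $t_0$ of $f:[0,T]\to V'$, simultaneously for all allowed $w$. \qed

\end{document}
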